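\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Solutions near a harmonic function]{On solutions at bounded distance from a harmonic function for a periodic elliptic problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
\[-\Delta u=F'(u)\ \mbox{ in }\R^n,\]
with $F$ smooth and periodic. Byeon and Rabinowitz asked whether each harmonic function $w$ lies at bounded distance from a solution. We show that this is true for every harmonic polynomial, in every dimension and for every $F$, and that the solution can be chosen minimal. We then show that polynomial growth is the exact threshold: if $n\ge2$ and $F$ is not constant, there are counterexamples $w$ below any prescribed superpolynomial growth rate. The existence theorem extends to potentials $F(x,u)$.
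\end{abstract}

\maketitle

\section{Introduction and Main Results}

Moser's extension \cite{m} of Aubry--Mather theory to partial differential equations has as its model the equation
\begin{equation}\label{eq}
-\Delta u=f(x,u)\ \mbox{ in }\R^n,\qquad f=F_u,
\end{equation}
where $F$ is $1$-periodic in $x_1,\dots,x_n$ and $u$. A solution $u$ is called {\em minimal} if no compactly supported perturbation lowers the energy $\int\frac12|\nabla u|^2-F(x,u)$. Moser proved that for each $\alpha\in\R^n$ there is a minimal solution for which $u-\alpha\cdot x$ is bounded. For the theory that grew out of this result, see Bangert \cite{ba} and Rabinowitz and Stredulinsky \cite{rs}.

Linear functions being harmonic, Byeon and Rabinowitz raised the following problem, which is recorded in \cite{ww}.

\medskip
\noindent{\em Question: if $w$ is harmonic in $\R^n$, must there be a solution $u$ with $u-w\in L^\infty(\R^n)$?}
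\medskip

Wang and Wei \cite{ww} studied the autonomous equation
\begin{equation}\label{aut}
-\Delta u=F'(u)\ \mbox{ in }\R^n .
\end{equation}
They proved that a solution at bounded distance from $\alpha\cdot x$, with $\alpha\ne0$, is a function of $\alpha\cdot x$ alone. For $n=2$, $F$ even and $w=\mathrm{Re}\,z^d$, they constructed a solution with $u-w=O(|z|^{3/2})$ if $d\ge2$, and $u-w=O(|z|^{2-d/2})$ if $d\ge3$. This answers the Question for these $F$ and $w$ when $d\ge4$. They conjectured that a bounded error is also possible for $d=2,3$, and asked whether evenness is needed. We know of no later progress on the Question.

Throughout this paper, $F(x,u)$ is smooth, bounded together with all its derivatives, and $1$-periodic in $u$. Periodicity in $x$ is not assumed. For a harmonic polynomial $w$ we put
\[N=\{e\in\R^n:\ \partial_ew\mbox{ is constant}\},\qquad k=n-\dim N.\]
Writing $x=(x',x'')\in N^\perp\times N$, we have
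\begin{equation}\label{split}
w(x)=p(x')+a\cdot x'',
\end{equation}
where $p$ is a harmonic polynomial on $N^\perp\cong\R^k$ whose derivative in any nonzero direction is nonconstant. Note that $k\neq1$, and that $k=0$ exactly when $w$ is affine.

Our first result is an existence theorem.

\begin{thm}\label{thm1}
Let $w$ be a harmonic polynomial on $\R^n$. If $k\le2$, assume that
\begin{equation}\label{P}
N\mbox{ is spanned by vectors }j\mbox{ such that }F(x+j,u)\equiv F(x,u).
\end{equation}
Then \eqref{eq} has a minimal solution $u$ with $u-w\in L^\infty(\R^n)$. If $k\ge3$, it can be chosen so that, for some $C,\delta>0$,
\begin{equation}\label{decay}
|u(x)-w(x)|\le C(1+|x'|)^{-\delta}.
\end{equation}
In particular, for the autonomous equation \eqref{aut}, every harmonic polynomial in every dimension is at bounded distance from a minimal solution.
\end{thm}

This proves the conjecture of \cite{ww} for $d=2,3$ and removes the evenness assumption. The next theorem shows that in general the answer to the Question is negative.

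\begin{thm}\label{thm2}
Let $n\ge2$ and let $F=F(u)$ be nonconstant. Let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing, with $\omega(r)/r^j\to\infty$ as $r\to\infty$ for every $j$. Then there is a harmonic function $w$ on $\R^n$ with $|w(x)|\le\omega(|x|)$ such that $u-w$ is unbounded for every solution $u$ of \eqref{aut}.
\end{thm}

If instead $\liminf_{r\to\infty}\omega(r)/r^j<\infty$ for some $j$, then every harmonic function bounded by $\omega$ is a polynomial. So for \eqref{aut}, Theorems \ref{thm1} and \ref{thm2} determine exactly the growth rates under which the answer is always positive.

The hypothesis \eqref{P} cannot be omitted when $k=2$.

\begin{thm}\label{thm3}
Let $n=3$ and $w=x_1x_2$. There is a potential $F(x,u)$, not periodic in $x$, such that $u-w$ is unbounded for every solution $u$ of \eqref{eq}.
\end{thm}

Finally, in the setting of \cite{ww}, we improve the decay exponent from $\frac d2-2$ to $d$.

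\begin{thm}\label{thm4}
Let $n=2$ and $d\ge2$, let $F=F(u)$ be even, and put $\varphi=\mathrm{Re}\,z^d$. Then \eqref{aut} has a solution with $u(\bar z)=u(z)=-u(e^{i\pi/d}z)$ and
\[|u(z)-\varphi(z)|\le\begin{cases}C(1+|z|)^{-d},&d\ge3,\\ C(1+|z|)^{-2}\log(2+|z|),&d=2.\end{cases}\]
\end{thm}

\begin{rmk}
Suppose that $F$ is $\Z^n$-periodic in $x$, as in \cite{m}. Then Theorem \ref{thm1} covers all harmonic polynomials in the plane, and all those with rational coefficients in any dimension. The only polynomials it leaves out are those for which $k=2<n$ and $N$ is an irrational subspace. We do not decide this case.
\end{rmk}

The main tool, proved in Section 2, is a maximum principle for $u-w$ in regions where $w$ oscillates rapidly. It takes the place of the oscillatory integral estimates of \cite{ww}. Theorem \ref{thm1} is proved in Section 3 for $k\le2$ and in Section 4 for $k\ge3$. Sections 5, 6 and 7 contain the proofs of Theorems \ref{thm2}, \ref{thm3} and \ref{thm4}.

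We always prove upper bounds for $u-w$. Lower bounds follow on replacing $u$, $w$, $F(x,s)$ by $-u$, $-w$, $F(x,-s)$.

\section{A maximum principle}

We construct a foliation by strict supersolutions of the form $U(x,\psi(x)+c)$, $c\in\R$. This is the hull function ansatz used by Moser \cite{m2} for linear $\psi$, combined with an averaging expansion in powers of $|\nabla\psi|^{-1}$.

\begin{lem}\label{mp}
Let $\Omega\subset\R^n$ be open, and let $\psi$ and $\mu>0$ be smooth near $\overline\Omega$. Put $\lambda=(|\nabla\psi|^4+\mu^4)^{1/4}$. Assume that, for $x\in\overline\Omega$, $0\le i\le4$ and $0\le l\le2$,
\begin{equation}\label{symb}
|\nabla^i\mu|\le A\mu^{i+1},\quad|\nabla^{i+1}\psi|\le A\lambda\mu^i,\quad|\nabla_x^i\partial_s^lf(x,s)|\le A\mu^i .
\end{equation}
There is $C_*=C_*(n,A)\ge1$ with the following property. Suppose that in $\overline\Omega$
\begin{equation}\label{super}
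\lambda\ge C_*,\qquad-\Delta\psi\ge C_*\Theta,\quad\mbox{where }\ \Theta=\mu^3\lambda^{-3}+\mu\lambda^{-3}+\lambda^{-4}.
\end{equation}
Then for each solution $u\in C^2(\Omega)\cap C(\overline\Omega)$ of $-\Delta u=f(x,u)$ there is $\zeta\in C(\overline\Omega)$ such that:
\begin{itemize}
\item[(a)] $|u-\psi-\zeta|\le C_*\lambda^{-2}\le1$;
\item[(b)] $\zeta$ has no local maximum in $\Omega$;
\item[(c)] $\zeta=u-\psi$ on any open set where $f(x,\cdot)\equiv0$;
\item[(d)] if $\Omega,f,\mu,\nabla\psi$ are invariant under $x\mapsto x+j$, and $u$ and $\psi$ change by the same integer under this translation, then $\zeta(x+j)=\zeta(x)$.
\end{itemize}
\end{lem}

\begin{proof}
For a $1$-periodic function of $s$ with mean zero, let $\partial_s^{-1}$ denote its primitive with mean zero. Since $f=F_s$ has mean zero, we may define
\begin{align*}
K_2&=-\lambda^{-2}\partial_s^{-2}f,\\
K_3&=-2\lambda^{-2}\nabla\psi\cdot\nabla_x\partial_s^{-1}K_2,\\
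K_4&=-\lambda^{-2}\partial_s^{-2}\big(2\nabla\psi\cdot\nabla_x\partial_sK_3+\Delta_xK_2+f_sK_2\big).
\end{align*}
The last definition makes sense because
\[\int_0^1f_s\,\partial_s^{-2}f\,ds=-\frac12\int_0^1\partial_s\big[(\partial_s^{-1}f)^2\big]ds=0.\]
The function $\lambda^{-2}$ is smooth and homogeneous of degree $-2$ in $(\nabla\psi,\mu)\ne0$. So \eqref{symb} gives $|\nabla^i\lambda^{-2}|\le C\lambda^{-2}\mu^i$ for $i\le4$. Hence, for $l\le2$,
\begin{align*}
|\nabla_x^i\partial_s^lK_2|&\le C\lambda^{-2}\mu^i&&(i\le4),\\
|\nabla_x^i\partial_s^lK_3|&\le C\lambda^{-3}\mu^{1+i}&&(i\le3),\\
|\nabla_x^i\partial_s^lK_4|&\le C\lambda^{-4}(1+\mu^2)\mu^i&&(i\le2),
\end{align*}
with $C=C(n,A)$. Put $K=K_2+K_3+K_4$ and $U(x,s)=s+K(x,s)$. As $\lambda\ge\max(1,\mu)$, we have $|K|+|K_s|+|K_{ss}|\le C\lambda^{-2}$. We take $C_*$ so large that $|K_s|\le\frac12$.

For $c\in\R$, the function $u_c(x)=U(x,\psi(x)+c)$ satisfies
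\[\Delta u_c+f(x,u_c)=(1+K_s)\Delta\psi+\mathcal E,\]
where, evaluating at $s=\psi(x)+c$,
\begin{align*}
\mathcal E&=|\nabla\psi|^2K_{ss}+2\nabla\psi\cdot\nabla_xK_s+\Delta_xK+f(x,s+K)\\
&=(|\nabla\psi|^2-\lambda^2)K_{ss}+2\nabla\psi\cdot\nabla_x\partial_sK_4+\Delta_x(K_3+K_4)\\
&\qquad+\big[f(x,s+K)-f(x,s)-f_s(x,s)K_2\big].
\end{align*}
We have $0\le\lambda^2-|\nabla\psi|^2\le\mu^4\lambda^{-2}$, and the bracket is bounded by $C(|K_3|+|K_4|+K^2)$. Therefore $|\mathcal E|\le C\Theta$. If $C_*$ is large, \eqref{super} now gives $\Delta u_c+f(x,u_c)<0$ for all $c$.

Since $U(x,\cdot)$ is an increasing diffeomorphism of $\R$, the identity
\[u(x)=U(x,\psi(x)+\zeta(x))\]
defines a continuous function $\zeta$. Properties (a) and (c) are immediate, and (d) follows from $U(x,s+1)=U(x,s)+1$. Suppose that $\zeta$ has a local maximum $c$ at $x_0\in\Omega$. Then $u_c$ touches $u$ from above at $x_0$. At this point $\Delta u\le\Delta u_c<-f(x_0,u)$, a contradiction.
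\end{proof}

\section{Proof of Theorem \ref{thm1} when $k\le2$}

The case $k=0$ is Moser's theorem. It also follows from the argument below, if one omits the variable $x'$, the cutoff and Step 2. So let $k=2$. Then $p$ is the real part of a complex polynomial of degree $d\ge2$. For large $|x'|$,
\begin{equation}\label{planar}
|\nabla p|\ge c|x'|^{d-1},\qquad|\nabla^jp|\le C|x'|^{d-j}.
\end{equation}

By \eqref{P} there is a lattice $\Lambda$ of periods of $F$ which spans $N$. (If $n=2$, then $\Lambda=N=\{0\}$.) Choose $a_m\to a$ in $N$ with $a_m\cdot j\in\frac1m\Z$ for all $j\in\Lambda$. Fix $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and put
\[w_m=p(x')+a_m\cdot x'',\quad F_m=\chi(x'/m)F,\quad Q_m=\{|x'|<3m\}\times(N/m\Lambda).\]
The functional
\[I_m(v)=\int_{Q_m}\frac12|\nabla v|^2-F_m(x,w_m+v)\]
is well defined on $H^1(Q_m)$, and $I_m(v+1)=I_m(v)$. We may therefore confine the mean of $v$ to $[0,1]$, and $I_m$ has a minimizer $v_m$. It is smooth, it satisfies the Neumann condition on $\{|x'|=3m\}$, and $w_m+v_m$ solves the equation with potential $F_m$. We regard $v_m$ as an $m\Lambda$-periodic function of $x''$.

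\medskip
\noindent{\em Step 1. For all $j\in\Lambda$ we have $|v_m(x+j)-v_m(x)|\le1$.}

This is Moser's argument \cite{m}. If $v$ and $\tilde v$ are minimizers, then so are their maximum and minimum, because
\[I_m(\max(v,\tilde v))+I_m(\min(v,\tilde v))=I_m(v)+I_m(\tilde v).\]
The strong maximum principle, applied to $\max(v,\tilde v)-v$, shows that $v$ and $\tilde v$ are ordered. Now take $\tilde v=v_m(\cdot+j)+a_m\cdot j+l$, where $l\in\Z$ is such that $0<a_m\cdot j+l\le1$. This is a minimizer whose mean exceeds that of $v_m$, so $\tilde v\ge v_m$. Hence $v_m(x+j)-v_m(x)\ge-1$. Replacing $j$ by $-j$ gives the other bound.

\medskip
\noindent{\em Step 2. There is $r$ such that $\max v_m\le\max_{|x'|\le r}v_m+3$ for all $m>r$.}

We use Lemma \ref{mp} in $\{r<|x'|<3m\}$, with $\mu=1$ and $\psi=w_m-|x'|^{-1/2}$. By \eqref{planar}, for large $r$ the bounds \eqref{symb} hold with $A$ independent of $m$ and $r$. Moreover
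\[\lambda\ge c|x'|,\qquad\Theta\le C|x'|^{-3},\qquad-\Delta\psi=\tfrac14|x'|^{-5/2}.\]
So \eqref{super} holds if $r\ge1$ is large.

By (d), the function $\zeta$ associated with $w_m+v_m$ is periodic in $x''$, so it attains its maximum. By (c), it equals $v_m+|x'|^{-1/2}$ near $\{|x'|=3m\}$, so its outer normal derivative there is negative. By (b), the maximum is thus attained on $\{|x'|=r\}$. The claim follows from (a).

\medskip
\noindent{\em Step 3. Conclusion.}

Let $\Sigma$ be the product of $\{|x'|\le r\}$ with a closed fundamental cell of $\Lambda$. Steps 1 and 2, together with the corresponding lower bound, give
\[M_m:=\osc_{Q_m}v_m\le\osc_\Sigma v_m+8.\]
Suppose that $M_m\to\infty$ along a subsequence. The functions $(v_m-v_m(0))/M_m$ are bounded by $1$, and their Laplacians tend to zero uniformly. A subsequence converges locally uniformly to a bounded harmonic function on $\R^n$ whose oscillation on $\Sigma$ is $1$. This contradicts Liouville's theorem.

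So $M_m$ is bounded, and after subtracting integers the $v_m$ are uniformly bounded. By elliptic estimates, a subsequence converges in $C^2_{loc}$ to a bounded function $v$, and $u=w+v$ solves \eqref{eq}. For large $m$, any given ball embeds in $Q_m$ and $F_m=F$ on it. Since $w_m$ is harmonic, $w_m+v_m$ minimizes the energy in that ball. Hence $u$ is minimal. \qed

\section{Proof of Theorem \ref{thm1} when $k\ge3$}

Now $\nabla p$ may vanish on an unbounded set, and we need a bounded superharmonic function which absorbs the error $\Theta$ near that set. Write $y=x'\in\R^k$, let $d\ge2$ be the degree of $p$, and put $D=2\cdot d!\ge4$. Define
\[\mu=\Big(1+|\nabla p|^2+\sum_{j=2}^d|\nabla^jp|^{2D/j}\Big)^{\frac1{2D}},\quad\ell=(|\nabla p|^4+\mu^4)^{\frac14},\quad g=\Big(\frac\mu\ell\Big)^3.\]
Then $\ell\ge\mu\ge1$, $|\nabla p|\le\mu^D$, and $|\nabla^jp|\le\mu^j$ for $j\ge2$. Differentiating the polynomial $\mu^{2D}$ gives $|\nabla^i(\mu^{2D})|\le C_i\mu^{2D+i}$. Since $g$ is smooth and homogeneous of degree zero in $(\nabla p,\mu)$, it follows that
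\begin{equation}\label{mug}
|\nabla^i\mu|\le C_i\mu^{i+1},\qquad|\nabla^ig|\le C_i\mu^i .
\end{equation}

\begin{lem}\label{proper}
There are $c>0$ and $\gamma\in(0,1)$ such that $\mu(y)\ge c(1+|y|)^{4\gamma}$.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the algebra generated by the constants and all derivatives of $p$ of order at least one. It is closed under differentiation. Choose linear coordinates in which the linear forms belonging to $\mathcal A$ are spanned by $y_1,\dots,y_m$, where $0\le m\le k$.

If the gradient of a polynomial $q$ depends only on $y_1,\dots,y_m$, then $\nabla\partial_iq=0$ for $i>m$. Hence
\begin{equation}\label{form}
q=q_0(y_1,\dots,y_m)+\sum_{i>m}c_iy_i .
\end{equation}
If moreover $q\in\mathcal A$, then $q-q_0\in\mathcal A$, so all $c_i$ vanish. By induction on the degree, every element of $\mathcal A$ therefore depends only on $y_1,\dots,y_m$. In particular \eqref{form} applies to $q=p$. Since $p$ has no constant directional derivative, we get $m=k$. Thus each $y_i$ is a polynomial in the generators of $\mathcal A$, and these are bounded by $\mu^D$.
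\end{proof}

The next lemma expresses the fact that critical sets of harmonic functions have codimension two. General estimates of this kind are due to Cheeger, Naber and Valtorta \cite{cnv} and to Naber and Valtorta \cite{nv}. For polynomials there is a short proof. Define $\kappa\ge0$ by
\[\kappa^2=\sum_{j=1}^{d-1}\frac{|\nabla^{j+1}p|^2}{1+|\nabla^jp|^2}.\]

\begin{lem}\label{codim}
For every ball $B_t(y_0)\subset\R^k$,
\[\int_{B_t(y_0)}\kappa^2\le Ct^{k-2}\log(2+t+|y_0|).\]
\end{lem}

\begin{proof}
It suffices to estimate the integral of $|\nabla^2q|^2/(1+|\nabla q|^2)$, where $q$ is $p$ or one of its partial derivatives. Since $q$ is harmonic,
\[|\nabla^2q|^2=-2\sum_{i<l}J_{il},\qquad J_{il}=q_{ii}q_{ll}-q_{il}^2 .\]
On a plane $\Pi$ parallel to $e_i$ and $e_l$, the function $J_{il}$ is the Jacobian of the polynomial map $(q_i,q_l)$. By B\'ezout's theorem, each value of this map has at most $d^2$ preimages at which $J_{il}\ne0$. On $B_t(y_0)$ the map is bounded by $L=C(1+t+|y_0|)^d$. The area formula gives
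\[\int_{\Pi\cap B_t(y_0)}\frac{|J_{il}|}{1+q_i^2+q_l^2}\le d^2\int_{|\xi|\le L}\frac{d\xi}{1+|\xi|^2}=\pi d^2\log(1+L^2).\]
Now integrate in the other $k-2$ variables.
\end{proof}

\begin{lem}\label{pot}
The Newtonian potential $\phi_0$ of $g$ in $\R^k$ satisfies
\[-\Delta\phi_0=g,\qquad0<\phi_0\le C(1+|y|)^{-\gamma/2}.\]
Moreover, for $1\le j\le5$, $\mu^{-j}|\nabla^j\phi_0|\to0$ as $|y|\to\infty$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{gk}
g\le C\kappa^2\ell^{-1/4}\le C\kappa^2(1+|y|)^{-\gamma}.
\end{equation}
The second inequality follows from Lemma \ref{proper}. The first is clear where $\kappa\ge\ell$, because $g\le1$. So let $\kappa\le\ell$. Iterating $|\nabla^{j+1}p|\le\kappa(1+|\nabla^jp|)$ and using $1+|\nabla p|\le2\ell$, we get
\[|\nabla^jp|\le C(\kappa+\kappa^{j-1})\ell,\qquad2\le j\le d.\]
Since $|\nabla^dp|$ is a positive constant, this implies $\kappa\ell\ge c>0$. Together with $\kappa\le\ell$, it then gives $|\nabla^jp|^{1/j}\le C(\kappa\ell)^{1/2}$ for $2\le j\le d$. As $D\ge4$, we conclude that
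\[\mu\le C\big(\ell^{1/4}+(\kappa\ell)^{1/2}\big)\le C\ell^{1/4}(\kappa\ell)^{1/2}.\]
Hence $g\le C\ell^{-9/4}(\kappa\ell)^{3/2}\le C\ell^{-9/4}(\kappa\ell)^2$, which is \eqref{gk}.

Fix $y_0$, put $\rho=2+|y_0|$, and split $\int|y-y_0|^{2-k}g(y)\,dy$ into three parts.
\begin{itemize}
\item The ball $|y-y_0|\le1/\rho$ contributes at most $C\rho^{-2}$, because $g\le1$.
\item The region $1/\rho\le|y-y_0|\le\rho/4$ consists of $O(\log\rho)$ dyadic shells, on which $1+|y|\ge\rho/4$. By \eqref{gk} and Lemma \ref{codim}, each contributes at most $C\rho^{-\gamma}\log\rho$.
\item In the remaining region, $|y-y_0|\ge c(\rho+|y|)$. We decompose it dyadically about the origin. Since $k-2>\gamma$, its contribution is at most
\[C\sum_{i\ge0}(\rho+2^i)^{2-k}\,2^{i(k-2-\gamma)}(i+1)\le C\rho^{-\gamma}\log\rho .\]
\end{itemize}
This proves the bound on $\phi_0$.

By \eqref{mug}, $1/\mu$ is Lipschitz. So $\mu$ is comparable to $\mu(y_0)$ in a ball of radius $c/\mu(y_0)$ about $y_0$. Rescaled interior estimates in this ball, together with \eqref{mug}, give
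\[|\nabla^j\phi_0(y_0)|\le C\mu(y_0)^j\Big(\sup_{B_1(y_0)}\phi_0+\mu(y_0)^{-2}\Big).\]
The last factor tends to zero as $|y_0|\to\infty$, by the bound on $\phi_0$ and Lemma \ref{proper}.
\end{proof}

We also need to compare a minimizer with its harmonic replacement. The energy comparison is that of \cite[Lemma 3.1]{ww}, and we combine it with Stampacchia's truncation method \cite{st}.

\begin{lem}\label{harm}
Let $v$ minimize $\int_B\frac12|\nabla v|^2-G(x,v)$, with its own boundary values, in a ball $B\subset\R^n$ of radius $\rho$. Let $h$ be the harmonic function with the same boundary values. Then $v\le h+C_0\rho$, where $C_0$ depends only on $n$ and an upper bound for $|G|$.
\end{lem}

\begin{proof}
Put $z=v-h$. For $t\ge0$ let $m(t)=|\{z>t\}|$ and $I(t)=\int_B(z-t)_+$. Comparing $v$ with $h+\min(z,t)$ gives $\int_{\{z>t\}}|\nabla z|^2\le4\|G\|_\infty m(t)$. By the inequalities of H\"older and Sobolev,
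\[I(t)\le Cm(t)^{1/n}\int_{\{z>t\}}|\nabla z|\le Cm(t)^{1+1/n}.\]
Since $I'=-m$ almost everywhere, $(I^{1/(n+1)})'\le-c$ as long as $I>0$. Also $I(0)^{1/(n+1)}\le C\rho$. Hence $I(C_0\rho)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} for $k\ge3$]
Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. For $R\ge1$ let $v=v_R$ minimize
\[\int_{\R^n}\frac12|\nabla v|^2-\chi(x/R)F(x,w+v)\]
in the homogeneous Sobolev space $D^{1,2}(\R^n)$. Since $\Delta v$ is bounded and compactly supported, $v\to0$ at infinity. Put $M=\sup v\ge0$. All constants below are independent of $R$.

Suppose that $\phi=\phi(x')$ satisfies $|\nabla^j\phi|\le\mu^j$ for $1\le j\le5$, and let $\psi=w+\phi$. Then \eqref{symb} holds with a fixed $A$, and this determines $C_*$. Moreover $\ell\le|\nabla\psi|+2\mu\le3\lambda$, so that $\Theta\le3(\mu/\lambda)^3\le81g$. We choose
\[\phi=81C_*\phi_0(x')+\frac{Tr^2}{|x'|}\qquad\mbox{in }\Omega=\{|x'|>r\},\]
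where $T\ge12$ is fixed below. The second term is superharmonic because $k\ge3$, and for $r\ge1$ its derivatives of orders $1$ to $5$ are bounded by $CT$. By Lemmas \ref{proper} and \ref{pot}, we can take $r=r(T)\ge1$ so large that in $\overline\Omega$
\[|\nabla^j\phi|\le\mu^j\ \ (1\le j\le5),\qquad\mu\ge C_*,\qquad81C_*\phi_0\le1 .\]
Then Lemma \ref{mp} applies to $w+v$.

By (c), $\limsup_{|x|\to\infty}\zeta\le0$. By (a), $\zeta\le M+1-Tr$ on $\partial\Omega$. Hence (b) and (a) give
\begin{equation}\label{ext}
v\le\phi+C_*\lambda^{-2}+(M+1-Tr)_+\qquad\mbox{in }\Omega .
\end{equation}

We claim that $M<Tr-1$ if $T$ is large. Otherwise \eqref{ext} yields
\[v\le M+3-Tr/2\le M-Tr/4\qquad\mbox{for }|x'|\ge2r.\]
So $M$ is attained at a point $x_0$ with $|x_0'|<2r$. A fixed fraction $\vartheta=\vartheta(n,k)>0$ of the sphere $\partial B_{8r}(x_0)$ lies in $\{|x'-x_0'|\ge4r\}$, and hence in $\{|x'|\ge2r\}$. Lemma \ref{harm} in $B_{8r}(x_0)$ and the mean value property give
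\[M=v(x_0)\le M-\vartheta Tr/4+8C_0r .\]
This is false once we fix $T>32C_0/\vartheta$, and the claim follows.

Now $v\le Tr$ everywhere, and the last term in \eqref{ext} vanishes. By Lemmas \ref{proper} and \ref{pot}, $v_R\le C(1+|x'|)^{-\gamma/2}$ in $\R^n$. The same bound holds for $-v_R$. Along a sequence $R\to\infty$, the functions $w+v_R$ therefore converge in $C^2_{loc}$ to a minimal solution satisfying \eqref{decay}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We show that a solution with slowly varying, bounded slope obeys an averaged equation which is not Laplace's equation. As in Whitham's modulation theory \cite{wh}, this equation is obtained by averaging a conservation law. For any solution of \eqref{aut}, the tensor
\[S[u]=\nabla u\otimes\nabla u-\Big(\frac12|\nabla u|^2-F(u)\Big)\mathrm{Id}\]
is divergence free. We use the following result \cite[Theorem 1.1]{ww}: {\em if $u$ solves \eqref{aut} and $u-\xi\cdot x$ is bounded for some $\xi\ne0$, then $u$ depends only on $\xi\cdot x$.}

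Let us compute the mean of $S[u]$ for such a solution. Write $\xi=te$ with $|e|=1$ and $t>0$, and $u=U(e\cdot x)$. The quantity $E=\frac12U'^2+F(U)$ is constant. Since $U$ crosses the maximum points of $F$, we have $E>\max F$. Hence $U'$ is positive and has period $1/t$, where
\[\frac1t=\int_0^1\frac{ds}{\sqrt{2(E-F(s))}}.\]
This relation is a diffeomorphism between $E\in(\max F,\infty)$ and $t\in(0,\infty)$. Put
\[J=\int_0^1\sqrt{2(E-F(s))}\,ds,\qquad\beta(t)=J/t,\qquad L(t)=tJ-E.\]
Since $dJ/dE=1/t$, we have $L'(t)=t\beta(t)$. The mean of $U'^2$ is $tJ$, and $S[u]=U'^2e\otimes e-(U'^2-E)\mathrm{Id}$. So the mean of $S[u]$ is
\[\bar S(\xi)=\beta(|\xi|)\,\xi\otimes\xi-L(|\xi|)\,\mathrm{Id}.\]
For smooth $h$ with $\nabla h\neq0$, the identity $L'=t\beta$ gives
\[\dv\bar S(\nabla h)=\nabla h\,\dv\big(\beta(|\nabla h|)\nabla h\big).\]

As $F$ is not constant, the Cauchy--Schwarz inequality gives $\beta>1$. On the other hand, $\beta(t)\to1$ as $t\to\infty$. So we can fix $t_0$ with $\beta'(t_0)\ne0$. The harmonic function $h(y)=t_0\big(y_1+\frac12(y_1^2-y_2^2)\big)$ then satisfies
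\begin{equation}\label{nonzero}
\dv\bar S(\nabla h)(0)=t_0^3\beta'(t_0)e_1\ne0 .
\end{equation}

The next lemma is in the spirit of the slowly growing universal entire functions of Duyos-Ruiz \cite{dr}.

\begin{lem}\label{univ}
There are a harmonic function $w$ with $|w(x)|\le\omega(|x|)$ and numbers $b_m$ such that $\nabla w(b_me_1+my)\to\nabla h(y)$ as $m\to\infty$, uniformly for $|y|\le1$.
\end{lem}

\begin{proof}
We define complex polynomials $g_m$ inductively, starting with $g_0=0$. Given $g_{m-1}$, take an integer $\nu\ge2$ larger than its degree. For $b>0$ put
\[\ell_m(z)=t_0\Big(1+\frac{z-b}m\Big),\qquad g_m=\ell_m+(g_{m-1}-\ell_m)\big(1-(z/b)^\nu\big)^\nu .\]
As $b\to\infty$, the polynomial $g_m-g_{m-1}$ has bounded degree and coefficients $O(b^{1-\nu})$. Also $g_m-\ell_m=O(b^{-1})$ on $\{|z-b|\le m\}$. We can therefore choose $b=b_m$ so large that:
\begin{itemize}
\item $|g_m-\ell_m|\le1/m$ on $\{|z-b_m|\le m\}$;
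\item $|g_m-g_{m-1}|\le2^{-m}$ on $\{|z|\le m\}$ and on the discs $\{|z-b_i|\le i\}$, $i<m$;
\item $|\int_0^z(g_m-g_{m-1})|\le2^{-m}\omega(|z|)$ for all $z\in\mathbb C$.
\end{itemize}
The last condition uses the superpolynomial growth of $\omega$. The entire function $W(z)=\lim_m\int_0^zg_m$ satisfies $|W(z)|\le\omega(|z|)$, and $|W'-\ell_m|\le1/m+2^{-m}$ on $\{|z-b_m|\le m\}$. Take $w=\mathrm{Re}\,W(x_1+ix_2)$.
\end{proof}

Let $w$ be this function, and suppose that $u$ solves \eqref{aut} with $u-w$ bounded. Since $\Delta(u-w)$ is bounded, so is $\nabla(u-w)$. For $\rho\ge1$ and $|y|<\frac12$, let $S_m^\rho(y)$ be the average of $S[u]$ over $B_\rho(b_me_1+my)$. For $m\ge2\rho$, the tensors $S_m^\rho$ are uniformly bounded and divergence free in $B_{1/2}$.

Fix $y\in B_{1/2}$, and put $x_m=b_me_1+my$ and $\xi=\nabla h(y)$. Note that $t_0/2\le|\xi|\le3t_0/2$. By Lemma \ref{univ}, $w(x_m+x)-w(x_m)\to\xi\cdot x$ locally uniformly. So, after subtracting integers, every subsequence of $u(x_m+\cdot)$ has a further subsequence converging in $C^2_{loc}$ to a solution at bounded distance from $\xi\cdot x$. This limit is one dimensional, and its tensor $S$ is periodic with mean $\bar S(\xi)$. Consequently
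\[\limsup_{m\to\infty}|S_m^\rho(y)-\bar S(\nabla h(y))|\le C/\rho,\]
with $C$ independent of $y$ and $\rho$. For $\eta\in C_c^\infty(B_{1/2})$ we have $\int S_m^\rho\nabla\eta=0$, so Fatou's lemma gives
\[\Big|\int\bar S(\nabla h)\nabla\eta\Big|\le\frac C\rho\|\nabla\eta\|_{L^1}.\]
Letting $\rho\to\infty$, we find $\dv\bar S(\nabla h)=0$ in $B_{1/2}$. This contradicts \eqref{nonzero}. \qed

\section{Proof of Theorem \ref{thm3}}

We place forces along the $x_3$-axis at infinitely many scales, so that each scale raises the lower bound for $u-w$ by a fixed amount.

We first construct radii $\rho_0=1<\rho_1<\cdots$ and functions $\sigma_j\ge0$, $j\ge1$. Each $\sigma_j$ is supported in $\{|x'|\le1,\ \rho_{j-1}<|x|<\rho_j\}$, and derivatives of each order are bounded uniformly in $j$. Let $P_j$ and $Q_j$ be the Green potentials in $B_{\rho_j}$ of $\sigma_j$ and of $\sum_{i<j}\sigma_i$, respectively. We require
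\begin{equation}\label{PQ}
P_j\le0.1,\qquad P_j\ge0.07\ \mbox{ on }\partial B_{\rho_{j-1}},\qquad Q_j\le0.01\ \mbox{ in }B_{\rho_j}\setminus B_{\rho_{j-1}}.
\end{equation}
Fix $\chi\ge0$ in $C_c^\infty(\{|x'|<1\})$ with integral $1$. Given $\rho_{j-1}$, put
\[\sigma_j=0.09\cdot\frac{2\pi}{\log L}\,\chi(x')\tau(x_3).\]
Here $0\le\tau\le1$ is a standard cutoff which equals $1$ for $\rho_{j-1}+2\le|x_3|\le L$ and vanishes unless $\rho_{j-1}+1\le|x_3|\le L+1$. As $L\to\infty$, the Newtonian potential of $\sigma_j$ is at most $0.09+o(1)$ on $\R^3$, and equals $0.09+o(1)$ on $\overline{B_{\rho_{j-1}}}$. Fix $L$ large. Then take $\rho_j$ so large that the bounds on $P_j$ hold, and that the Newtonian potential of $\sum_{i\le j}\sigma_i$ is at most $0.01$ outside $B_{\rho_j}$. The latter gives the bound on $Q_{j+1}$.

Let $G$ be smooth and $1$-periodic, with $|G'|\le1$ and $G'=1$ on $[-0.2,0.2]$. Set
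\[F(x,u)=\sum_{j\ge1}\sigma_j(x)\,G\big(u-x_1x_2+j/20\big).\]
The supports of the $\sigma_j$ are disjoint and lie in $\{|x'|\le1\}$. So $F$ and all its derivatives are bounded. If $u$ solves \eqref{eq}, then $v=u-x_1x_2$ satisfies
\[-\Delta v=\sum_j\sigma_j\,G'(v+j/20).\]

\begin{lem}\label{ratchet}
If $c+j/20\in\Z$ and $v\ge c$ on $\partial B_{\rho_j}$, then $v\ge c+1/20$ on $\partial B_{\rho_{j-1}}$.
\end{lem}

\begin{proof}
Since $|G'|\le1$, we have $v\ge c-P_j-Q_j$ in $B_{\rho_j}$. Hence $v\ge c-0.11$ on the support of $\sigma_j$. The function $z=v-c-P_j+Q_j$ is nonnegative on $\partial B_{\rho_j}$, and
\[-\Delta z\ge\sigma_j\,\big(G'(v-c)-1\big)\qquad\mbox{in }B_{\rho_j}.\]
At points where $z<0$ and $\sigma_j>0$, we have $-0.11\le v-c\le0.1$, so $G'(v-c)=1$. Thus $z$ is superharmonic on $\{z<0\}$, and therefore $z\ge0$. The conclusion follows from \eqref{PQ}.
\end{proof}

Suppose that $v\ge m$ in $\R^3$ for some constant $m$. For any $j$, choose $c\in(m-1,m]$ with $c+j/20\in\Z$. Applying Lemma \ref{ratchet} $j$ times gives $v\ge m-1+j/20$ on $\partial B_1$. This is impossible for large $j$. \qed

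\section{Proof of Theorem \ref{thm4}}

We start from the construction in \cite{ww}. Write $z=re^{i\theta}$, and let $u_R$ minimize the energy in the sector $D_R=\{0<r<R,\ |\theta|<\frac\pi{2d}\}$ with boundary values $\varphi$. As in Step 1 of Section 3, minimizers are ordered, so $u_R$ is even in $\theta$. Since $F'$ is odd, odd reflections extend $u_R$ to a solution in $B_R$ with the required symmetries. The function $v_R=u_R-\varphi$ vanishes on $\partial B_R$ and on $\partial D_R$.

Apply Lemma \ref{mp} with $\mu=1$ and $\psi=\varphi-r^{-1/2}$ in $\{r_0<r<R\}$, where $r_0$ is large and fixed. This gives $\max_{B_R}|v_R|\le\max_{B_{r_0}}|v_R|+3$. Since $v_R(0)=0$, the Liouville argument of Step 3 in Section 3 shows that $|v_R|\le M$, with $M$ independent of $R$.

To obtain decay, we choose a barrier $\phi$ in the sector. For $d\ge3$ put $\sigma=d+\frac12$ and $\varepsilon=\frac12\sin\frac\pi{4d}$, and let
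\[\phi=r^{-d}\cos d\theta-r^{-\sigma}(\cos\sigma\theta+\varepsilon).\]
Then $-\Delta\phi=\varepsilon\sigma^2r^{-\sigma-2}$, and $\phi=\varepsilon r^{-\sigma}$ on the edges of the sector. For $d=2$ put $\sigma=2$, and let
\[\phi=r^{-2}(\log r\,\cos2\theta+1-\theta^2).\]
Then $-\Delta\phi=r^{-4}(4\cos2\theta+4\theta^2-2)\ge(\frac{\pi^2}4-2)r^{-4}$ for $|\theta|\le\frac\pi4$. In both cases there is $c>0$ such that, for large $r$ and $|\theta|\le\frac\pi{2d}$,
\begin{equation}\label{bar}
\phi\ge cr^{-\sigma},\qquad-\Delta\phi\ge cr^{-\sigma-2}.
\end{equation}
Note also that $\sigma\le2d-2$ and $\sigma+2\le3d-2$.

Let $r_1$ be large, and put $B=(M+1)r_1^\sigma/c$. We apply Lemma \ref{mp} in $\Omega=D_R\cap\{r>r_1\}$, with
\[\mu=1/r,\qquad\psi=\varphi+B\phi .\]
For $r\ge r_1$ and $1\le j\le5$ we have $|\nabla^j(B\phi)|\le Cr^{1/2-j}$, with $C$ independent of $r_1$. So $\lambda$ is comparable to $r^{d-1}$. Since $f$ does not depend on $x$, \eqref{symb} holds with $A$ independent of $r_1$. Furthermore $\Theta\le Cr^{2-3d}$ and $\lambda^{-2}\le Cr^{2-2d}$.

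By \eqref{bar}, if $r_1$, and hence $B$, is large enough, then \eqref{super} holds and $C_*\lambda^{-2}\le B\phi$ in $\overline\Omega$. Also $B\phi\ge M+1$ on $\{r=r_1\}$, while $v_R=0$ on the rest of $\partial\Omega$. By (a), $\zeta\le0$ on $\partial\Omega$. By (b), $\zeta\le0$ in $\Omega$. Hence
\[v_R\le B\phi+C_*\lambda^{-2}\le2B\phi\qquad\mbox{in }\Omega,\]
and the same bound holds for $-v_R$. Using the symmetries and letting $R\to\infty$ along a subsequence, we obtain the solution in Theorem \ref{thm4}. \qed

\end{document}
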